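\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathtt{vol}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\sre}{\mathtt{SExp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{Geodesic dimension of Carnot groups beyond step two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot groups, Geodesic dimension, Curvature exponent, Filiform groups}
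\subjclass[2020]{53C17, 53C23}

\begin{document}
\begin{abstract}
We determine the steps in which the formula $N_{GEO}=2Q-n+\Gamma(G)$ for the geodesic dimension of a Carnot group is valid. Nicolussi Golo and Zhang stated it for all Sard-regular groups. We show that it holds up to step two and has Sard-regular counterexamples in every higher step, while the inequality $\le$ is true in all Carnot groups. For the model filiform groups of step at least five we find the exact value, $N_{GEO}=Q+9$. For the free group of step three and rank $r$, the geodesic dimension has order $r^3$, whereas the formula predicts order at least $r^5$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Geodesic dimension and curvature exponent}
Let $G$ be a sub-Riemannian Carnot group with Lie algebra $\g=V_1\oplus\dots\oplus V_s$, identity $e$, distance $d$, dilations $\delta_\lambda$ and Haar measure $\vol$. Put $n=\dim G$ and $Q=\sum_j j\dim V_j$. The $t$-intermediate points between $e$ and $E\subset G$ form the set
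\[
Z_t(e,E):=\{z:\ d(e,z)=t\,d(e,q)\text{ and }d(z,q)=(1-t)\,d(e,q)\text{ for some }q\in E\}.
\]
Let $\mathscr F$ be the family of bounded measurable sets of positive measure. As in \cite{Riz,NZ}, the \emph{geodesic dimension} and the \emph{curvature exponent} are
\begin{align*}
N_{GEO}&:=\inf\Big\{N>0:\ \sup_{E\in\mathscr F}\limsup_{t\to0}\frac{\vol(Z_t(e,E))}{t^N\vol(E)}=\infty\Big\},\\
N_{CE}&:=\inf\{N>0:\ \vol(Z_t(e,E))\ge t^N\vol(E)\text{ for all }t\in[0,1],\ E\in\mathscr F\}.
\end{align*}
We denote by $B$ the closed unit ball centered at $e$, and we set
\[
V(t):=\vol(Z_t(e,B)).
\]

\subsection{Sub-Riemannian exponential map and Sard-regular groups}
Let $\sre:\g^*\to G$ be the sub-Riemannian exponential map, and let $J_t(\xi)$ be the Jacobian determinant of $\xi\mapsto\sre(t\xi)$. If $\zeta_t$ acts on $V_j^*$ as multiplication by $t^{j-1}$, then, by \cite[Section~3.2]{NZ},
\begin{equation}\label{eqJ}
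J_t(\xi)=t^{2Q-n}\,\Jac(\sre)(\zeta_t\xi).
\end{equation}
The last factor is analytic in $(t,\xi)$. Its order of vanishing at $t=0$ is denoted by $\Gamma(\xi)$. We write $\Gamma(G)$ for the minimum of $\Gamma(\xi)$, and $\hat\Gamma(G)$ for the supremum of its finite values.

Let $\mathscr D$ be the set of those $\xi$ for which $J_t(\xi)\ne0$ on $(0,1]$ and $\sre(t\xi)$, $t\in[0,1]$, is the only constant-speed minimizer between its endpoints. This set is open and non-empty, and $\sre$ maps it diffeomorphically onto a set $\cS_e$, with inverse $\rho$. The group is \emph{Sard-regular} if $G\setminus\cS_e$ is a null set.

The main theorem of Nicolussi Golo and Zhang \cite{NZ} states that
\begin{equation}\label{eqNZ}
N_{GEO}=2Q-n+\Gamma(G)
\end{equation}
and $2Q-n+\hat\Gamma(G)\le N_{CE}$ in every Sard-regular Carnot group. They note that Sard-regularity may be unnecessary. It turns out that their inequalities do not need this hypothesis, but that \eqref{eqNZ} can fail even when it is satisfied.

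\subsection{Main results}
Let $\FF_k$ be $\R^{k+2}$, with coordinates $(x,z_0,\dots,z_k)$ and orthonormal frame
\[
X=\partial_x,\qquad Y=\sum_{j=0}^k x^j\partial_{z_j}.
\]
This is the model filiform group of step $k+1$. It has $n=k+2$ and $Q=1+\frac{(k+1)(k+2)}2$, so that $Q-n=\frac{k(k+1)}2$.

\begin{thm}\label{thmA}
For every $k\ge4$, the group $\FF_k$ is Sard-regular and $V(t)\asymp t^{Q+9}$ as $t\to0$. In particular,
\[
N_{GEO}=Q+9<Q+\frac{k(k+1)}2=2Q-n .
\]
\end{thm}

The proof is in Section~\ref{secA}. In step three, the formula fails for a different reason.

\begin{thm}\label{thmB}
The free Carnot group $G$ of step three and rank $r\ge2$ is Sard-regular and satisfies
\[
Q\le N_{GEO}\le 4Q+4n,\qquad 2Q-n+\Gamma(G)\ge \frac{n^2}r .
\]
In particular, $N_{GEO}<2Q-n+\Gamma(G)$ for every $r\ge6$.
\end{thm}

The proof is in Section~\ref{secB}. Together, these theorems give the following form of the main theorem of \cite{NZ}. It has no Sard hypothesis and identifies the exact range of steps for \eqref{eqNZ}. As in \cite{BR}, we call $G$ \emph{Lipschitz} if $d(e,\cdot)$ is locally Lipschitz in charts on $G\setminus\{e\}$.

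\begin{thm}\label{thmC}
Every Carnot group satisfies
\[
n\le Q\le N_{GEO}\le 2Q-n+\Gamma(G)\le 2Q-n+\hat\Gamma(G)\le N_{CE},
\]
and every Lipschitz Carnot group satisfies \eqref{eqNZ}. For $s\ge1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item \eqref{eqNZ} holds in all Carnot groups of step $s$;
\item \eqref{eqNZ} holds in all Sard-regular Carnot groups of step $s$;
\item $s\le2$.
\end{enumerate}
\end{thm}

The inequalities in Theorem~\ref{thmC} follow by localizing the arguments of \cite{NZ}; the main work lies in Theorems~\ref{thmA} and~\ref{thmB}. By Theorem~\ref{thmA}, the bound $Q\le N_{GEO}$ is sharp up to the additive constant $9$, however large the step is. We do not determine the exact value of $N_{GEO}$ in Theorem~\ref{thmB}, nor whether $N_{GEO}>Q$ in every non-abelian Carnot group.

The exponent $2Q-n$ was found by Juillet \cite{J} in the Heisenberg groups. Agrachev, Barilari and Rizzi \cite[Definition~5.47]{ABR} defined a geodesic dimension through growth vectors of geodesics, and their invariant is the right-hand side of \eqref{eqNZ}. The metric definition used here is due to Rizzi \cite{Riz}. The two definitions have been regarded as equivalent, see \cite{Riz,NZ,Zh}. Later work has concentrated on $N_{CE}$: Zhang \cite{Zh} proved that the last inequality in Theorem~\ref{thmC} can be strict in step two, and Borza and Rizzi \cite{BoR} proved that $N_{CE}=\infty$ in the groups of Theorems~\ref{thmA} and~\ref{thmB}. In $\FF_k$ we use ideas from Bravo-Doddoli and Montgomery \cite{BM}: the description of geodesics by polynomials, the bound of the cut time by one period, and a calibration. The shortening argument in Lemma~\ref{lemGeo}(c) is in the spirit of \cite{HL}.

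\begin{remark}
In \cite{NZ}, the decay of $\vol(Z_t(e,E))$ is computed for one compact set $E\subset\cS_e$. It is then transferred to all bounded sets by \cite[Theorem~D]{ABR}, which asserts the same decay for every bounded $E\subset\cS_e$ of positive measure. That assertion is true when $\rho(E)$ is bounded. However, $\rho(E)$ may be unbounded for bounded $E$, and by Theorem~\ref{thmA} and \eqref{eqVol} below the assertion fails for $E=B\cap\cS_e$ in $\FF_4$. The results of \cite{NZ,Zh} on groups of step two are not affected.
\end{remark}

\subsection{Summary}
Section~\ref{secPre} collects general facts. Section~\ref{secFil} studies minimizers of $\FF_k$ and proves two estimates for polynomials. Sections~\ref{secA}, \ref{secB} and~\ref{secC} contain the proofs of the three theorems. The counterexample to \eqref{eqNZ} in Section~\ref{secLow} is short and can be read without Section~\ref{secPoly}.

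\section{Preliminaries on Carnot groups}\label{secPre}
The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on the group.

\subsection{Intermediate points}
We have $Z_t(e,\delta_\lambda E)=\delta_\lambda Z_t(e,E)$, and every bounded set lies in some $\delta_\lambda B$. Hence
\begin{equation}\label{eqN}
N_{GEO}=\liminf_{t\to0}\frac{\log V(t)}{\log t}.
\end{equation}
The dyadic dilates of $B':=\{g:\frac12\le d(e,g)\le1\}$ cover $B\setminus\{e\}$, so
\begin{equation}\label{eqAnn}
V(t)\le2\,\vol(Z_t(e,B')).
\end{equation}
For measurable $E\subset\cS_e$ and $t\in(0,1]$, a change of variables gives
\begin{equation}\label{eqVol}
\vol(Z_t(e,E))=\int_{\rho(E\cap\cS_e)}|J_t(\xi)|\dd\xi .
\end{equation}
In a Sard-regular group, \eqref{eqVol} holds for all measurable $E\subset G$, by \cite[Section~3.3]{NZ}.

\subsection{Sard-regularity}
We use three standard facts, see \cite[Chapters~8 and~11]{ABB}. First, the endpoints of abnormal minimizers from $e$ form a closed set, outside of which $d(e,\cdot)$ is locally Lipschitz. Second, if $\frac12d(e,\cdot)^2$ is differentiable at $g$, then the minimizer from $e$ to $g$ is unique and normal, and the differential is a final covector for it. Third, a normal minimizer without abnormal segments has no interior conjugate time.

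\begin{lemma}\label{lemSard}
If $G$ is Lipschitz, or if the endpoints of abnormal minimizers from $e$ form a null set, then $G$ is Sard-regular. In particular, groups of step three are Sard-regular.
\end{lemma}
\begin{proof}
By the theorems of Rademacher and Sard, almost every $g$ is a differentiability point of $d(e,\cdot)$ and a regular value of $\sre$. The unique minimizer $\sre(t\xi)$ reaching such a point is not abnormal. Being analytic, it has no abnormal segment, so $\xi\in\mathscr D$. In step three, the endpoints of abnormal minimizers lie in a subanalytic set of positive codimension, by \cite[Theorem~1.5]{LMOPV}.
\end{proof}

\subsection{The order of the Jacobian}
The next bound also follows from the growth-vector formula in \cite{ABR}.

\begin{lemma}\label{lemOrder}
If $r=\dim V_1$, then $2Q-n+\Gamma(G)\ge n^2/r$.
\end{lemma}
\begin{proof}
In canonical coordinates, the Hamiltonian system linearized along $\sre(t\xi)$ has the form
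\[
\dot M=\mathsf AM+\mathsf B\mathsf B^TN,\qquad \dot N=-\mathsf CM-\mathsf A^TN,
\]
where $\mathsf C$ is symmetric and $\mathsf B$ is an $n\times r$ matrix. Let $(M_0,N_0)$ and $(M_1,N_1)$ be the matrix solutions starting at $(I,0)$ and $(0,I)$. Then $J_t(\xi)=\det M_1(t)$, $M_0^TN_0=N_0^TM_0$ and $M_0^TN_1-N_0^TM_1=I$. These identities give $(M_0^{-1}M_1)'=\beta\beta^T$ for small $t$, where $\beta=M_0^{-1}\mathsf B$.

The vectors $a$ with $\beta(t)^Ta=O(t^i)$ form a subspace of codimension at most $ir$. So there is an orthonormal basis $a_0,\dots,a_{n-1}$ with $\beta(t)^Ta_j=O(t^{\lfloor j/r\rfloor})$. By Hadamard's inequality for $\int_0^t\beta\beta^T$, the order of $J_t(\xi)$ is at least $\sum_{j<n}(2\lfloor j/r\rfloor+1)\ge n^2/r$.
\end{proof}

\section{Filiform groups}\label{secFil}
Let $\cP_m$ be the space of real polynomials of degree at most $m$, with the Lebesgue measure of the coefficients and the norm $\|p\|=\max_{[-1,1]}|p|$.

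\subsection{Length-minimizing curves}
In $\FF_k$ we write $y=z_0$ and take $\vol$ to be the Lebesgue measure. A horizontal curve satisfies $\dot z_j=x^j\dot y$, and its length is the Euclidean length of $(x,y)$. Its endpoints determine $\int F(x)\dd y$ for every $F\in\cP_k$.

The maximum principle attaches to a minimizer the polynomial $F(x)=\sum_jp_jx^j$, where $p_j$ is the constant momentum dual to $z_j$. In the abnormal case, $F\neq0$ vanishes along the curve, so $x$ is constant. Thus $\FF_k$ is Sard-regular for every $k$, by Lemma~\ref{lemSard}. Moreover, every unit-speed minimizer with non-constant $x$ is smooth and satisfies
\begin{equation}\label{eqF}
\dot y=F(x),\qquad \ddot x=-F(x)F'(x),\qquad \dot x^2=1-F(x)^2
\end{equation}
for some $F\in\cP_k$.

\begin{lemma}\label{lemGeo}
Consider a unit-speed minimizer of length $L$ with non-constant $x$, and let $H$ be the range of $x$.
\begin{enumerate}[label=(\alph*)]
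\item Two distinct zeros of $\dot x$ are at least $L/2$ apart.
\item The function $x$ takes almost every value at most twice.
\item One of the two polynomials $q=1\pm F$ satisfies $\int_Hq^{-1/2}\lesssim|H|$ and $q\asymp\hat q$ on $H$, for some concave function $\hat q\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dot x$ has at most one zero, then (a) and (b) are clear. Otherwise $x$ extends to a periodic solution of \eqref{eqF}, whose period $L_0$ is twice the distance between consecutive zeros of $\dot x$. It suffices to show $L\le L_0$. If not, pick $t_0\in(0,L-L_0)$ with $\dot x(t_0)\ne0$. On $[t_0,t_0+L_0]$, replace $x(t)$ by $x(2t_0+L_0-t)$, keeping $\dot y=F(x)$. The endpoints and the length do not change. We get a minimizer with non-constant $x$ and a corner, which is impossible.

For (c), normalize $H=[0,1]$ by a dilation and a left translation. Take a subarc of length $\lambda$ on which the total increment of $y$ is zero. Translated to start at $e$, it ends at a point with $|x|\le1$, $z_0=0$ and $|z_j|\le\lambda$. So $\lambda\lesssim1+\sum_{j\ge1}\lambda^{1/(j+1)}$, which gives $\lambda\le C_0$.

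It follows that $y$ cannot increase by more than $C_0$ on one interval of monotonicity and decrease by more than $C_0$ on another. Indeed, we would then find a subarc of length at least $2C_0$ with zero increment. By (a) and \eqref{eqF}, the number of intervals of monotonicity of $y$ is bounded in terms of $k$. After the reflection $z\mapsto-z$, if needed, we therefore have $\int\max\{-\dot y,0\}\lesssim1$. For $q=1+F$ we obtain
\[
\int_0^1q^{-1/2}\le\sqrt2+\sqrt2\int_{H\cap\{F\le-1/2\}}\frac{\dd x}{\sqrt{1-F^2}}\le C_1 .
\]

The set of $q\in\cP_k$ with $0\le q\le2$ on $[0,1]$ and $\int_0^1q^{-1/2}\le C_1$ is compact, by Fatou's lemma. Its elements have no multiple zero in $[0,1]$. Hence $q+|q'|\ge2c$ and $|q'|\le C$ on $[0,1]$. Put $\hat q(x)=\min\{q(0)+x,\ q(1)+1-x\}$, so that $q\lesssim\hat q\le3$. If $q(x)<c$ and $q'(x)>0$, then $q<c$ and $q'>c$ on all of $[0,x]$, so $q(x)\ge q(0)+cx$. The case $q'(x)<0$ is symmetric. Thus $q\gtrsim\hat q$.
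\end{proof}

\subsection{Two estimates for polynomials}\label{secPoly}
From now on $k\ge4$.

\begin{lemma}\label{lemMonic}
Let $1\le m\le k$ and $T\ge1$. The set of real monic polynomials $p$ of degree $m$ with all complex roots of modulus at most $2$ and with $\int_{-1}^1|p|^{-1/2}\ge T$ has $m$-dimensional measure at most $CT^{-9}$.
\end{lemma}
\begin{proof}
For $\ell\in\{1,\frac12,\frac14,\dots\}$, put $\theta_\ell=cT\min\{\ell T,(\ell T)^{-1}\}^{1/20}$, with $c$ so small that $\sum_\ell\theta_\ell<T$. Let $p^*$ be the increasing rearrangement of $|p|$ restricted to $[-1,1]$. Since $T\le\sum_\ell\ell\,p^*(\ell)^{-1/2}$, we have $p^*(\ell)\le\ell^2\theta_\ell^{-2}$ for some $\ell$. A sublevel set of $|p|$ has at most $m$ components, so $|p|\le\ell^2\theta_\ell^{-2}$ on a subinterval of length $\ell/m$. By equivalence of norms on $\cP_m$, there is $b\in\ell\mathbb Z\cap[-1,1]$ at which the Taylor coefficients of $p$ satisfy
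\[
|c_j|\le\beta_j:=C\ell^{2-j}\theta_\ell^{-2}\qquad(j\ge0).
\]
For fixed $b$, the numbers $c_0,\dots,c_{m-1}$ are bounded, volume-preserving coordinates. Since $c_m=1$, the conditions can hold only if $\beta_j\ge1$ for all $j\ge m$. So they define a set of measure $\lesssim\min\{\beta_0\cdots\beta_3,\ \beta_0\cdots\beta_4\}$. Summing over $b$ and $\ell$, the total measure is at most a constant times
\[
\sum_\ell\min\{\ell\,\theta_\ell^{-8},\ \ell^{-1}\theta_\ell^{-10}\}
\lesssim T^{-9}\Big(\sum_{\ell T\le1}(\ell T)^{3/5}+\sum_{\ell T>1}(\ell T)^{-1/2}\Big)\lesssim T^{-9}.\qedhere
\]
\end{proof}

We need the same bound for a measure with unbounded density. For $\nu\in\{0,1\}$, let $\mathcal C_\nu$ be the cone of polynomials $P=x^\nu p$ with $p\in\cP_{k-\nu}$ positive on $[0,1]$. Define
\begin{gather*}
\tau(P)=\int_0^1P^{-1/2},\qquad \Phi(P)=\int_\R|P|^{-1/2},\\
w_\nu(P)=\det\Big(\int_0^1x^{i+j+\nu}P^{-3/2}\dd x\Big)_{i,j=0}^{k-\nu},\qquad \dd\mu_\nu=w_\nu\dd p .
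\end{gather*}

\begin{lemma}\label{lemWeight}
For all $\sigma,\Lambda>0$,
\[
\mu_\nu\{\tau\le\sigma,\ \Phi\ge\Lambda\}\lesssim\sigma^{k+1-\nu}(\sigma/\Lambda)^9 .
\]
\end{lemma}
\begin{proof}
The map $p\mapsto(-2\int_0^1x^jP^{-1/2})_{j=0}^{k-\nu}$ is the gradient of the strictly convex function $-4\int_0^1x^{-\nu/2}p^{1/2}$. It is therefore injective, and its Jacobian is $w_\nu$. Hence
\begin{equation}\label{eqMass}
\mu_\nu\{\tau\le\sigma\}\le(2\sigma)^{k+1-\nu},
\end{equation}
and we may assume that $T:=\Lambda/\sigma$ is large.

\emph{Localization.} Cover $\R\setminus[0,1]$ by the images $I$ of $[-1,1]$ under the maps
\[
\phi_I(u)=1+\lambda(5+u),\qquad \phi_I(u)=-\lambda(5+u),\qquad \phi_I(u)=4/u,
\]
where $\lambda=(2/3)^j$, $j\ge0$. In each chart, $[0,1]$ corresponds to a subset of $\{|u|\ge4\}\cup\{\infty\}$. Let $p_I=p\circ\phi_I$ for bounded $I$, and $p_I(u)=u^{k-\nu}p(4/u)$ for the unbounded one. Each map $p\mapsto p_I$ is a linear automorphism of $\cP_{k-\nu}$. Put
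\[
\Theta_I=\|p_I\|^{1/2}\int_{-1}^1|p_I|^{-1/2}\ge2 .
\]
For bounded $I$, let $I^*\subset[0,1]$ be the set of points at distance between $2\lambda/3$ and $\lambda$ from the endpoint of $[0,1]$ nearest to $I$. On $I$, the function $|x|$ varies by a bounded factor, and $\max_{I^*}|P|\lesssim\max_I|P|$. Therefore
\[
\int_I|P|^{-1/2}\lesssim\Theta_I\,\lambda\,(\max_I|P|)^{-1/2}\lesssim\Theta_I\int_{I^*}P^{-1/2}.
\]
For the unbounded $I$, since $k\ge4$,
\[
\int_I|P|^{-1/2}\lesssim\int_{-1}^1|p_I|^{-1/2}|u|^{k/2-2}\dd u\le\Theta_I\|p_I\|^{-1/2}\lesssim\Theta_I\,\tau(P).
\]
The intervals $I^*$ have bounded overlap, so $\Phi\lesssim\tau\sup_I\Theta_I$. Thus $\tau\le\sigma$ and $\Phi\ge\Lambda$ imply $\Theta_I\ge cT$ for some $I$.

\emph{Factorization.} Let $r_i=1+i/(k+1)$. For some $i\in\{0,\dots,k\}$, the annulus $\{r_i\le|u|<r_{i+1}\}$ contains no root of $p_I$. Then $p_I=p_1p_2$ in a unique way, where $p_1$ is real and monic, of some degree $m$, with all roots in $\{|u|<r_i\}$, and $p_2$ has no root in $\{|u|<r_{i+1}\}$. Let $\mathcal U=\mathcal U(I,i,m)$ be the set of $P\in\mathcal C_\nu$ with such a factorization.

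We have $|p_2(u)|\asymp|p_2(0)|$ for complex $u$ with $|u|\le r_i$. This has two consequences. First, $\Theta_I\ge cT$ implies $\int_{-1}^1|p_1|^{-1/2}\gtrsim T$, and in particular $m\ge1$. Second, the absolute value of the Jacobian of $(p_1,p_2)\mapsto p_1p_2$ is comparable to $|p_2(0)|^m$, because it is the product of $|p_2|$ over the roots of $p_1$.

Now fix $p_2$, and replace $p_1$ by any other real monic polynomial of degree $m$ with roots in $\{|u|<r_i\}$. On $[0,1]$, this multiplies $p$ by a function with values in $[3^{-m},3^m]$. So $P$ stays in $\mathcal U$, and both $\tau$ and the Gram determinant $w_\nu$ change by bounded factors. Fubini's theorem and Lemma~\ref{lemMonic} give
\[
\mu_\nu(\mathcal U\cap\{\tau\le\sigma,\ \Theta_I\ge cT\})\lesssim T^{-9}\mu_\nu(\mathcal U\cap\{\tau\le C\sigma\}).
\]
The complex regions $\phi_I(\{|u|<2\})$ have bounded overlap. Hence each $P$ lies in a bounded number of the sets $\mathcal U(I,i,m)$ with $m\ge1$. We conclude by summing and using \eqref{eqMass}.
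\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secA}
We have seen that $\FF_k$ is Sard-regular. By \eqref{eqN}, Theorem~\ref{thmA} follows from Propositions~\ref{propLow} and~\ref{propUp}.

\subsection{The lower bound for the volume}\label{secLow}
A geodesic slows down in the $x$-direction where $1-F$ is close to having a fourth-order zero. To keep it there for a time $T$, three coefficients must have sizes $T^{-4}$, $T^{-3}$ and $T^{-2}$, whatever $k$ is. This is the origin of the number $9$.

\begin{proposition}\label{propLow}
In $\FF_k$, $k\ge4$, we have $V(t)\gtrsim t^{Q+9}$ for small $t$.
\end{proposition}
\begin{proof}
Let $a>0$ be a small constant, let $T\ge1/a$, and put $\ell=1/(4T)$. Let $\mathcal K$ be the set of polynomials $F=1-P$, where $P=\sum_{j=0}^kc_ju^j$, $u=x-b$, and
\begin{gather*}
b\in[a,2a],\qquad c_0\in[\ell^4,2\ell^4],\qquad |c_1|\le\ell^3/2,\qquad c_2\in[0,\ell^2],\\
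c_3=0,\qquad c_4\in[1,2],\qquad |c_j|\le1\quad(j\ge5).
\end{gather*}
For small $a$ we have $P^{(4)}>0$ on $[a,2a]$, so $b$ is the only zero of $P'''$ there. Hence the parametrization of $\mathcal K$ is injective. Its Jacobian is $\pm4c_4$, and so $|\mathcal K|\gtrsim T^{-9}$. Young's inequality gives
\begin{equation}\label{eqP}
\tfrac12(\ell^4+u^4)\le P\le3(\ell^4+u^4)\le1\qquad\text{for }|u|\le\tfrac18 .
\end{equation}

For $F\in\mathcal K$, let $\gamma_F$ be the unit-speed horizontal curve from $e$ with $\dot x=\sqrt{1-F^2}$ and $\dot y=F$, stopped when $x=b$. Since $P\le1-F^2\le2P$ along it, its length is
\[
L\ge\int_{-\ell}^0(2P)^{-1/2}\dd u\ge\frac1{\sqrt{12}\,\ell}\ge T .
\]
Moreover, by \eqref{eqP},
\[
\int_0^L(1-\dot y)\le\int_{-b}^0P^{1/2}\dd u\le Ca^3,\qquad
\int_0^Lu^2\dot y\le\int_{-b}^0u^2P^{-1/2}\dd u\le Ca,
\]
with $C$ absolute.

\emph{The curve $\gamma_F$ is minimizing.} Let $\tilde\gamma$ be a unit-speed horizontal curve with the same endpoints and length $\tilde L\le L$. Put $\tilde u=\tilde x-b$ and $M=\max|\tilde u|$. The endpoints determine $\int\dd y$ and $\int u^2\dd y$, so $\int(1-\dot{\tilde y})\le Ca^3$ and $\int\tilde u^2\dot{\tilde y}\le Ca$. Consequently
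\[
\int\dot{\tilde u}^2=\int(1-\dot{\tilde y}^2)\le2Ca^3,\qquad \int\tilde u^2\le Ca+CM^2a^3 .
\]
As $\tilde u$ vanishes at the final time, $M^4\le4\int\tilde u^2\int\dot{\tilde u}^2\le8C^2(a^4+M^2a^6)$. We fix $a$ so small that this forces $M\le1/8$. Then $|F|<1$ along $\tilde\gamma$, and
\[
\tilde L\ge\int_{\tilde\gamma}\sqrt{1-F^2}\dd x+F\dd y=\int_{\gamma_F}\sqrt{1-F^2}\dd x+F\dd y=L .
\]

\emph{The volume swept out.} For $x_1\in[a/4,a/2]$, the point of $\gamma_F$ with $x=x_1$ is at distance at most $C_1$ from $e$, with $C_1$ independent of $T$. Its other coordinates are
\[
z_j=\int_0^{x_1}\frac{x^jF}{\sqrt{1-F^2}}\dd x .
\]
The map $F\mapsto z$ is the gradient of $-\int_0^{x_1}\sqrt{1-F^2}$, which is strictly convex on the convex set $\{F:|F|<1\text{ on }[0,x_1]\}$. So it is injective, with Jacobian
\[
\det\Big(\int_0^{x_1}x^{i+j}(1-F^2)^{-3/2}\Big)_{i,j=0}^k\ge\det\Big(\int_0^{a/4}x^{i+j}\Big)_{i,j=0}^k>0 .
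\]
These points therefore fill a set of volume $\gtrsim T^{-9}$. Since each $\gamma_F$ minimizes up to time $T$, this set lies in $Z_{C_1/T}(e,\delta_TB)$ once $T\ge C_1$. Hence $T^QV(C_1/T)\gtrsim T^{-9}$.
\end{proof}

\subsection{The upper bound for the volume}

\begin{proposition}\label{propUp}
In $\FF_k$, $k\ge4$, we have $V(t)\lesssim t^{Q+9}$ for small $t$.
\end{proposition}
\begin{proof}
Let $T=1/t$ be large. By \eqref{eqAnn}, we must show that $\cX:=\delta_TZ_{1/T}(e,B')$ has volume $\lesssim T^{-9}$. Each point of $\cX$ is the end of an \emph{initial arc} from $e$, of length in $[\frac12,1]$, of a minimizer that is $T$ times as long. Arcs with constant $x$ contribute a null set. For $S\in\{1,2,4,\dots\}$, let $\cX_S$ be the part of $\cX$ for which the range of $x$ on the initial arc has length in $[\frac1{2S},\frac1S]$. It suffices to prove
\begin{equation}\label{eqGoal}
\vol(\delta_S\cX_S)\lesssim S^{Q-1}T^{-9},
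\end{equation}
because then $\vol(\cX)\lesssim\sum_SS^{-1}T^{-9}$.

After applying $\delta_S$, the initial arc has length at most $S$, its $x$-range has length $\ell\in[\frac12,1]$, and the whole minimizer has length at least $TS/2$. By Lemma~\ref{lemGeo}(a), $\dot x$ has at most one zero on the initial arc. Write $x=x_0\pm\ell u$, so that $u$ ranges over $[0,1]$ on the initial arc and the zero of $\dot x$, if there is one, occurs at $u=0$. From now on, $F$ is regarded as a polynomial in $u$, and $H\supset[0,1]$ is the range of $u$ on the whole minimizer. By the symmetry $z\mapsto-z$, we may assume that Lemma~\ref{lemGeo}(c) holds for $q=1+F$. Put $P=1-F$. There are three cases:
\begin{enumerate}[label=(\Roman*)]
\item $|F|<1$ on $[0,1]$;
\item $F(0)=1$, $F'(0)\ne0$, and $|F|<1$ on $(0,1]$;
\item $F(0)=-1$, $F'(0)\neq0$, and $|F|<1$ on $(0,1]$.
\end{enumerate}
Set $\nu=1$ in case (II) and $\nu=0$ otherwise. Then $P\in\mathcal C_\nu$.

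\emph{Step 1: the area formula.} In case (I) the initial arc crosses $[0,1]$ once, and we put $\chi=1$. In the other cases it joins $1$ and some $b\in[0,1]$ by way of $0$, in one of the two directions, and we put $\chi=1+\mathbf 1_{[0,b]}$. The value $b=0$ contributes a null set. Let
\[
Y_j=\int_0^1\frac{u^jF}{\sqrt{1-F^2}}\,\chi\dd u=O(S).
\]
If $u_-,u_+\in\{0,b,1\}$ are the first and last values of $u$, then the endpoint is
\[
x=\pm\ell(u_+-u_-),\qquad z_j=\ell(\pm\ell)^j\sum_{i\le j}\binom ji(-u_-)^{j-i}Y_i .
\]

In case (I), the parameters are $(\ell,F)$ and the Jacobian is at most
\[
W(F):=\det\Big(\int_0^1u^{i+j}(Pq)^{-3/2}\Big)_{i,j=0}^k .
\]
In cases (II) and (III), the parameters are $\ell$, $b$ and the $k$ non-constant coefficients of $F$, and we put
\[
W(F):=\det\Big(\int_0^1u^{i+j+1}(Pq)^{-3/2}\Big)_{i,j=0}^{k-1}.
\]
The derivative of the endpoint in $\ell$ is $O(S)$. The derivative in $b$ is $O(S+(1-F(b)^2)^{-1/2})$, whose integral over $b$ is $O(S)$. The derivative in $F$ is a bounded matrix times the matrix with entries $\int_0^1u^{i+j}(Pq)^{-3/2}\chi$, where $0\le j\le k$ and $1\le i\le k$. By the integral Cauchy--Binet formula, the $k\times k$ minors of the latter are
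\[
\frac1{k!}\int_{[0,1]^k}\det(u_l^j)_{j\in J,\,1\le l\le k}\ \Delta(u_1,\dots,u_k)\prod_{l=1}^ku_l\,(Pq)^{-3/2}(u_l)\,\chi(u_l)\dd u_l,
\]
where $J\subset\{0,\dots,k\}$ has $k$ elements and $\Delta$ is the Vandermonde determinant. The polynomial $\det(u_l^j)$ is divisible by $\Delta$, so these minors are $O(W(F))$. In every case, the area formula bounds the contribution to $\vol(\delta_S\cX_S)$ by
\begin{equation}\label{eqArea}
CS^2\int W(F)\dd F,
\end{equation}
where the integral is over the polynomials that occur, in $\cP_k$ or in the hyperplane $F(0)=\pm1$.

\emph{Step 2: the polynomials that occur.} Let $\eta=\max_{[0,1]}q\le2$. The initial arc gives $\int_0^1(Pq)^{-1/2}\le2S$, so
\begin{equation}\label{eqTau}
\tau(P)\le3S,\qquad \eta\ge(8S^2)^{-1}.
\end{equation}
Since $P+q=2$, we have $(Pq)^{-\alpha}\le P^{-\alpha}+q^{-\alpha}$ for $\alpha>0$. Also $\int_Hq^{-1/2}\lesssim|H|\lesssim\int_HP^{-1/2}$. With Lemma~\ref{lemGeo}(b), this yields
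\begin{equation}\label{eqPhi}
TS\lesssim\int_H(Pq)^{-1/2}\lesssim\int_HP^{-1/2}\le\Phi(P).
\end{equation}

We claim that there is $u_0\in\{0,1\}$ such that
\begin{equation}\label{eqq}
q(u)\gtrsim\eta\,(q(u_0)+|u-u_0|)\qquad\text{on }[0,1].
\end{equation}
Let $\hat\eta=\max_{[0,1]}\hat q\asymp\eta$, and let $\varepsilon\le\frac12$ be a small constant. Suppose that $\hat q(0)$ and $\hat q(1)$ are both at most $\varepsilon\hat\eta$. By concavity, $H\subset[-1,2]$ and $\hat q\le\varepsilon\hat\eta$ on $H\setminus[0,1]$. For small $\varepsilon$ we get $P\ge1$ there, so $\int_HP^{-1/2}\le3S+2$. This contradicts \eqref{eqPhi} for large $T$. Hence $\hat q(1-u_0)>\varepsilon\hat\eta$ for some $u_0\in\{0,1\}$. Concavity gives $\hat q(u)\ge\frac\varepsilon2(\hat q(u_0)+\hat\eta|u-u_0|)$, which proves \eqref{eqq}. In case (III), necessarily $u_0=0$.

\emph{Step 3: comparison of $W$ with $w_\nu$.} The quadratic form $\cQ(h)=\int_0^1h^2u^\nu P^{-3/2}$ on $\cP_{k-\nu}$ has determinant $w_\nu(P)$, and $\cQ(h)\gtrsim\|h\|^2$ because $P\le2$. In cases (I) and (II), we use \eqref{eqq} and $h(u)^2\lesssim h(u_0)^2+\|h\|^2|u-u_0|^2$ to get
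\[
\int_0^1h^2u^\nu(Pq)^{-3/2}\le\cQ(h)+\int_0^1h^2q^{-3/2}\lesssim\eta^{-3/2}\big(\cQ(h)+q(u_0)^{-1/2}h(u_0)^2\big).
\]
The last term has rank one, so
\begin{equation}\label{eqW1}
W(F)\lesssim\eta^{-3(k+1)/2}\,(2-P(u_0))^{-1/2}\,w_\nu(P).
\end{equation}
In case (III) we have $q\gtrsim\eta u$, so $\int_0^1h^2u(Pq)^{-3/2}\lesssim\eta^{-3/2}\cQ(h)$. Since $\cQ\gtrsim\|\cdot\|^2$, the determinant of $\cQ$ on $\cP_{k-1}$ is at most a constant times its determinant on $\cP_k$. Thus
\begin{equation}\label{eqW2}
W(F)\lesssim\eta^{-3(k+1)/2}\,w_0(P),\qquad P(u_0)=2 .
\end{equation}

\emph{Step 4: integration.} If $\eta\ge1$, put $(\eta_0,\sigma)=(1,3S)$. If $\eta<1$, then $P\ge1$ on $[0,1]$, and we put $(\eta_0,\sigma)=((8S^2)^{-1},1)$. By \eqref{eqTau} and \eqref{eqPhi}, in either class we have $\eta\ge\eta_0$ and
\[
P\in\cA:=\{\tau\le\sigma,\ \Phi\ge cTS\}\subset\cA':=\{\tau\le2\sigma,\ \Phi\ge cTS/2\}.
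\]
The functions $\tau$, $\Phi$ and $w_\nu$ are homogeneous, and $\lambda\cA\subset\cA'$ for $\lambda\in[\frac12,2]$. So, for $v,v'\in[1,2]$, the integral of $w_\nu$ over the slice $\cA\cap\{P(u_0)=v\}$ is at most a constant times its integral over $\cA'\cap\{P(u_0)=v'\}$. Averaging in $v'$, it is $\lesssim\mu_\nu(\cA')$. Now $(2-v)^{-1/2}$ is integrable on $[1,2]$ and is at most $1$ for $v\le1$. Therefore \eqref{eqW1}, \eqref{eqW2} and Lemma~\ref{lemWeight} bound \eqref{eqArea} by
\[
CS^2\eta_0^{-3(k+1)/2}\mu_\nu(\cA')\lesssim S^2\eta_0^{-3(k+1)/2}\sigma^{k+10}(TS)^{-9}.
\]
This is $\lesssim S^{k+3}T^{-9}$ in the first class and $\lesssim S^{3k-4}T^{-9}$ in the second. Both exponents of $S$ are at most $\frac{(k+1)(k+2)}2=Q-1$, and \eqref{eqGoal} follows.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{secB}
Here the long minimizers are thin spirals around a horizontal line.

\subsection{The free group of step three}
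We use the model of Brockett and Dai \cite{BD}. In the space of $1$-forms on $\R^r$ with polynomial coefficients of degree at most two, choose a complement $\Omega$ of the exact forms, with a basis of monomial forms $\alpha_a$. Exterior differentiation identifies $\Omega$ with the closed $2$-forms with affine coefficients, so $\dim\Omega=\binom r2+\frac{r^3-r}3$. The fields $\partial_i+\sum_a\alpha_a(\partial_i)\partial_{z_a}$ on $\R^r\times\R^{\dim\Omega}$ generate a transitive nilpotent Lie algebra of step three, which is free by a dimension count. We take them as an orthonormal frame of $G$. Then $\vol$ is the Lebesgue measure, and
\[
n=r+\binom r2+\frac{r^3-r}3,\qquad Q=r^3+r^2-r .
\]
The horizontal lift of a curve $\gamma:[0,T]\to\R^r$ with $\gamma(0)=0$ ends at $(\gamma(T),(\int_\gamma\alpha_a)_a)$. This \emph{lifted endpoint} determines $\int_\gamma\alpha$ for every form $\alpha$ with coefficients of degree at most two.

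Write $\gamma=(y,u)\in\R\times\R^{r-1}$. For $0<\epsilon\le1$, the map $(y,u)\mapsto(y,\epsilon u)$ acts on lifted endpoints by a diagonal matrix with determinant at least $\epsilon^Q$. The curve $(y,\epsilon u)$ lifts to a constant-speed minimizer if $\gamma$ minimizes
\[
\mathcal E_\epsilon(\gamma)=\frac12\int_0^T(\epsilon^{-2}\dot y^2+|\dot u|^2)
\]
among the curves with the same lifted endpoint.

\subsection{A spiral}
Let $A$ be a skew-symmetric matrix on $\R^{r-1}$ whose non-zero eigenvalues are $\pm i\omega_j$, $1\le j\le\lfloor\frac{r-1}2\rfloor$, with the $\omega_j$ rationally independent. For $\omega\in\{\pm\omega_j\}$, choose an eigenvector $b_\omega$ for $i\omega$, with $b_{-\omega}=\overline{b_\omega}$. Let $b_0$ span $\ker A$, so $b_0=0$ if $r$ is odd. Define
\[
u_*(t)=t^2b_0+\sum_\omega te^{i\omega t}b_\omega,\qquad \gamma_*(t)=(t,u_*(t)),\qquad D=\frac{\dd}{\dd t}-A .
\]
Then $D^2u_*=2b_0$.

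\begin{lemma}\label{lemReg}
If $\beta$ is a closed $2$-form with affine coefficients and $\beta(\dot\gamma_*,\cdot)=0$ along $\gamma_*|_{[0,1]}$, then $\beta=0$.
\end{lemma}
\begin{proof}
Write $\beta$ at the point $p$ as $\beta_0+[p,\cdot,\cdot]$, where the bracket is trilinear and is alternating in its last two entries. Complexify, and put $\mathsf e=\partial_y$. In the exponential polynomial $\beta(\dot\gamma_*,\cdot)$, each frequency vanishes separately. For $\omega'\neq\pm\omega$, the frequency $\omega+\omega'$ gives
\[
(1+i\omega't)[b_\omega,b_{\omega'},\cdot]+(1+i\omega t)[b_{\omega'},b_\omega,\cdot]=0,
\]
and the frequency $2\omega$ gives $[b_\omega,b_\omega,\cdot]=0$. Hence $[b_\omega,b_{\omega'},\cdot]=0$ whenever $\omega'\ne-\omega$. By alternation, all the numbers $[b_\omega,b_{\omega'},b_{\omega''}]$ vanish. The frequency $\omega$ gives
\[
(1+i\omega t)\big(\beta_0(b_\omega,\cdot)+t[\mathsf e,b_\omega,\cdot]+t^2[b_0,b_\omega,\cdot]\big)+t[b_\omega,\mathsf e,\cdot]+2t^2[b_\omega,b_0,\cdot]=0 .
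\]
Comparing powers of $t$, we find $\beta_0(b_\omega,\cdot)=[b_0,b_\omega,\cdot]=0$ and
\[
\lambda_\omega:=[b_\omega,\mathsf e,\cdot]=-[\mathsf e,b_\omega,\cdot]=\tfrac2{i\omega}[b_\omega,b_0,\cdot].
\]
The covector $\lambda_\omega$ vanishes on $\mathsf e$, on $b_0$, and on $b_{\omega'}$ for $\omega'\ne-\omega$. Since $\beta$ is closed,
\[
0=[\mathsf e,b_\omega,b_{-\omega}]+[b_\omega,b_{-\omega},\mathsf e]+[b_{-\omega},\mathsf e,b_\omega]=-3\lambda_\omega(b_{-\omega}).
\]
So $\lambda_\omega=0$, and every component of $\beta$ that involves some $b_\omega$ vanishes. Thus $\beta$ is the pull-back of a $2$-form on the span of $\mathsf e$ and $b_0$. If $b_0=0$, we are done. Otherwise the only coefficient of this form is an affine function that vanishes on an arc of the parabola $(t,t^2)$, so it is zero.
\end{proof}

Put $f(u)=2\langle b_0,u\rangle+\frac12|Au|^2$ and $\alpha_*=f(u)\dd y-\langle Au,\dd u\rangle$. For $\alpha\in\Omega$, the Euler--Lagrange equations of the action $\mathcal E_\epsilon(\gamma)+\int_\gamma(\alpha_*+\alpha)$ are
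\begin{equation}\label{eqEL}
\begin{aligned}
\ddot y&=\epsilon^2\big(-\langle\nabla f(u),\dot u\rangle+\dd\alpha(\partial_y,\dot\gamma)\big),\\
D^2u&=2b_0+(\dot y-1)\nabla f(u)+\dd\alpha(\partial_u,\dot\gamma).
\end{aligned}
\end{equation}
They also make sense for $\epsilon=0$. We solve them with $\gamma(0)=0$ and $\dot\gamma(0)=\dot\gamma_*(0)+v$, where $v\in\R^r$. Let $\Psi_\epsilon(v,\alpha)\in G$ be the lifted endpoint of $\gamma|_{[0,1]}$. It is smooth in $(\epsilon,v,\alpha)$ near the origin, where the solution is $\gamma_*$.

\begin{lemma}\label{lemInv}
The differential of $\Psi_0$ at $(0,0)$ is invertible.
\end{lemma}
\begin{proof}
Let $(v,\alpha)$ be in its kernel, and let $(\psi,h)$ be the corresponding variation of $(y,u)$. It vanishes at $t=0$ and $t=1$. Since $\ddot\psi=0$, we have $\psi=0$, and then $D^2h=\dd\alpha(\partial_u,\dot\gamma_*)$. The variations of all the integrals $\int_\gamma\alpha_a$ vanish, and $D$ is skew-adjoint. Therefore
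\[
0=\int_0^1\dd\alpha\big((0,h),\dot\gamma_*\big)=\int_0^1\langle D^2h,h\rangle=-\int_0^1|Dh|^2 .
\]
So $h=0$, $v=0$ and $\dd\alpha(\partial_u,\dot\gamma_*)=0$. The vector $\dot\gamma_*$ and the $u$-directions span $\R^r$, so Lemma~\ref{lemReg} gives $\dd\alpha=0$, that is, $\alpha=0$.
\end{proof}

\subsection{Minimality}

\begin{lemma}\label{lemMin}
For every small enough $\kappa>0$ the following holds. If $T\ge1$, $\epsilon=\kappa T^{-3}$ and $|v|,|\alpha|\le\kappa T^{-4}$, then the solution $\gamma$ of \eqref{eqEL} exists on $[0,T]$, and $(y,\epsilon u)$ lifts to a minimizer with constant speed at most $2$.
\end{lemma}
\begin{proof}
The constants below do not depend on $\kappa$ or $T$. As long as $t\le T$, $|\dot y-1|\le1$ and $|u-u_*|+|\dot u-\dot u_*|\le T$, we have, since $Ab_0=0$,
\[
|\gamma|\lesssim T^2,\qquad |\dot\gamma|+|\nabla f(u)|\lesssim T,\qquad |\dd\alpha(\cdot,\dot\gamma)|\lesssim\kappa T^{-1}.
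\]
The first equation in \eqref{eqEL} then gives
\begin{equation}\label{eqy}
|\dot y-\dot y(0)|\lesssim\epsilon^2T^3=\kappa\epsilon,\qquad |\dot y-1|\lesssim\kappa T^{-3}.
\end{equation}
The second gives $|D^2(u-u_*)|\lesssim\kappa T^{-1}$. Since $e^{tA}$ is orthogonal, two integrations yield $|u-u_*|+|\dot u-\dot u_*|\lesssim\kappa T$. For small $\kappa$, a continuity argument shows that the solution exists and obeys these bounds on $[0,T]$. The bound on the speed follows.

Let $\tilde\gamma=(\tilde y,\tilde u)=\gamma+\varphi$, with $\varphi=(\psi,h)$, have the same lifted endpoint as $\gamma$, and suppose that $\mathcal E_\epsilon(\tilde\gamma)\le\mathcal E_\epsilon(\gamma)$. Because $\int\dot{\tilde y}=\int\dot y$,
\[
\int_0^T\epsilon^{-2}(\dot{\tilde y}-\dot y(0))^2+|\dot{\tilde u}|^2\le\int_0^T\epsilon^{-2}(\dot y-\dot y(0))^2+|\dot u|^2\lesssim T^3 .
\]
Hence $|\tilde\gamma|\lesssim T^2$. The form $\alpha_*+\alpha$ has the same integral on both curves, so the difference of the energies equals the difference of the actions. The part of the latter that is linear in $\varphi$ vanishes, by \eqref{eqEL}. Writing $\alpha=\langle a(\gamma),\dd\gamma\rangle$, we are left with
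\begin{align*}
\mathcal E_\epsilon(\tilde\gamma)-\mathcal E_\epsilon(\gamma)
={}&\frac{\|\dot\psi\|_2^2}{2\epsilon^2}+\frac{\|Dh\|_2^2}2+\frac12\int(\dot y-1)|Ah|^2+\int\dot\psi\,(f(\tilde u)-f(u))\\
&+\int\langle a(\tilde\gamma)-a(\gamma),\dot\varphi\rangle+\langle a(\tilde\gamma)-a(\gamma)-a'(\gamma)\varphi,\dot\gamma\rangle,
\end{align*}
where $\|\cdot\|_2$ is the norm of $L^2(0,T)$.

We bound the three integrals in absolute value. By \eqref{eqy}, the first is at most $C\kappa T^{-3}\|h\|_2^2$. The second is at most
\[
CT^2\|\dot\psi\|_2\|h\|_2\le\frac{\|\dot\psi\|_2^2}{4\epsilon^2}+C\kappa^2T^{-2}\|h\|_2^2 .
\]
The third is at most $C\kappa T^{-2}(\|\varphi\|_2^2+\|\dot\varphi\|_2^2)$, since $a$ is quadratic with coefficients $O(\kappa T^{-4})$. Finally, $\varphi(0)=0$ and $|Dh|=|(e^{-tA}h)'|$. So $\|\psi\|_2\le T\|\dot\psi\|_2$ and $\|h\|_2\le T\|Dh\|_2$, whence
\[
\|\varphi\|_2^2+\|\dot\varphi\|_2^2\lesssim T^2(\|\dot\psi\|_2^2+\|Dh\|_2^2).
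\]
Altogether, $\mathcal E_\epsilon(\tilde\gamma)-\mathcal E_\epsilon(\gamma)\ge(\frac14-C\kappa)(\|\dot\psi\|_2^2+\|Dh\|_2^2)$. For small $\kappa$, this forces $\tilde\gamma=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{lemInv}, there is a neighbourhood of $(0,0)$ on which $\Psi_\epsilon$ is injective, with Jacobian bounded away from zero, uniformly for small $\epsilon$. Fix a small $\kappa$, and let $\epsilon$, $v$ and $\alpha$ be as in Lemma~\ref{lemMin}. The lifted endpoints of the curves $(y,\epsilon u)|_{[0,1]}$ then fill a set of volume
\[
\gtrsim\epsilon^Q\,T^{-4n}\gtrsim T^{-3Q-4n}.
\]
By Lemma~\ref{lemMin}, this set lies in $Z_{1/T}(e,\delta_{2T}B)$. Therefore
\begin{equation}\label{eqFree}
V(t)\gtrsim t^{4Q+4n},
\end{equation}
and $N_{GEO}\le4Q+4n$ by \eqref{eqN}. The inclusion $Z_t(e,B)\subset\delta_tB$ gives $N_{GEO}\ge Q$. Lemmas~\ref{lemSard} and~\ref{lemOrder} give Sard-regularity and the bound $n^2/r$.

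If $r=6$, then $n=91$ and $Q=246$, so $4Q+4n=1348<91^2/6$. If $r\ge7$, then $4Q+4n\le16n<20n\le n^2/r$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{secC}

\begin{proof}[Proof of Theorem~\ref{thmC}]
\emph{The inequalities.} As above, $Z_t(e,B)\subset\delta_tB$ gives $Q\le N_{GEO}$. The coefficient of $t^{2Q-n+\Gamma(G)}$ in $J_t(\xi)$ is a non-zero analytic function of $\xi$, so it has no zero on some closed ball $U\subset\mathscr D$. Applying \eqref{eqVol} to $E=\sre(U)$ and dilating, we get
\begin{equation}\label{eqAll}
V(t)\gtrsim t^{2Q-n+\Gamma(G)}\qquad\text{for small }t .
\end{equation}
Hence $N_{GEO}\le2Q-n+\Gamma(G)$.

For the last inequality we follow \cite[Section~5]{NZ}. Let $N$ be admissible in the definition of $N_{CE}$, and let $\Gamma(\xi)<\infty$. Multiplying $\xi$ by a small positive number does not change $\Gamma(\xi)$. It also puts $\xi$ in $\mathscr D$, because short normal arcs are unique minimizers. Apply \eqref{eqVol} to the images of neighbourhoods shrinking to $\xi$. This gives $|J_t(\xi)|\ge t^N|J_1(\xi)|$ for $t\in(0,1]$, so $N\ge2Q-n+\Gamma(\xi)$. Only subsets of $\cS_e$ were used. The remaining inequalities are immediate.

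\emph{Lipschitz groups.} Such a group is Sard-regular, by Lemma~\ref{lemSard}. At $g\in\cS_e$, the differential of $\frac12d(e,\cdot)^2$ is the right translate of $\rho(g)$, see \cite[Proposition~2.1]{NZ}. So $\rho(B'\cap\cS_e)$ is bounded. On bounded sets, analyticity and \eqref{eqJ} give $|J_t(\xi)|\lesssim t^{2Q-n+\Gamma(G)}$. By \eqref{eqAnn} and \eqref{eqVol}, the same bound holds for $V(t)$, and \eqref{eqNZ} follows.

\emph{The equivalence.} Groups of step at most two are Lipschitz, see \cite{AL,BR}. So (iii) implies (i), and (i) clearly implies (ii). Now let $s\ge3$. Let $G_1$ be the free group of step three and rank $6$, let $G_2=\FF_{s-1}$, and let $G=G_1\times G_2$ with the product metric. This group has step $s$. Its constant-speed minimizers are the pairs of constant-speed minimizers, and its exponential map is the product of the two exponential maps. Hence $G$ is Sard-regular, the number $2Q-n+\Gamma$ is additive, and $V_G\gtrsim V_{G_1}V_{G_2}$. Using \eqref{eqFree} and Theorem~\ref{thmB} for $G_1$, and \eqref{eqAll} for $G_2$, we obtain $N_{GEO}<2Q-n+\Gamma(G)$. Thus (ii) implies (iii).
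\end{proof}

\begin{thebibliography}{99}
\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain, \emph{A comprehensive introduction to sub-Riemannian geometry}, Cambridge University Press, 2020.
\bibitem{ABR} A.~Agrachev, D.~Barilari and L.~Rizzi, \emph{Curvature: a variational approach}, Mem. Amer. Math. Soc. 256 (2018), no.~1225.
\bibitem{AL} A.~Agrachev and P.~Lee, \emph{Optimal transportation under nonholonomic constraints}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{BR} Z.~Badreddine and L.~Rifford, \emph{Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups}, Ann. Inst. Fourier 70 (2020).
\bibitem{BoR} S.~Borza and L.~Rizzi, \emph{Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures}, arXiv:2505.09681.
\bibitem{BM} A.~Bravo-Doddoli and R.~Montgomery, \emph{Geodesics in jet space}, Regul. Chaotic Dyn. 27 (2022); arXiv:2109.13835.
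\bibitem{BD} R.~W.~Brockett and L.~Dai, \emph{Non-holonomic kinematics and the role of elliptic functions in constructive controllability}, in: Nonholonomic Motion Planning, Kluwer, 1993.
\bibitem{HL} E.~Hakavuori and E.~Le~Donne, \emph{Blowups and blowdowns of geodesics in Carnot groups}, J. Differential Geom. 123 (2023).
\bibitem{J} N.~Juillet, \emph{Geometric inequalities and generalized Ricci bounds in the Heisenberg group}, Int. Math. Res. Not. (2009), no.~13.
\bibitem{LMOPV} E.~Le~Donne, R.~Montgomery, A.~Ottazzi, P.~Pansu and D.~Vittone, \emph{Sard property for the endpoint map on some Carnot groups}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1639--1666.
\bibitem{NZ} S.~Nicolussi Golo and Y.~Zhang, \emph{Curvature exponent and geodesic dimension on Sard-regular Carnot groups}, Anal. Geom. Metr. Spaces 12 (2024); arXiv:2308.15811.
\bibitem{Riz} L.~Rizzi, \emph{Measure contraction properties of Carnot groups}, Calc. Var. Partial Differential Equations 55 (2016); arXiv:1510.05960.
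\bibitem{Zh} Y.~Zhang, \emph{On the lower bound of the curvature exponent on step-two Carnot groups}, arXiv:2504.20005.
\end{thebibliography}

\end{document}
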